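\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\polylog}{polylog}

\title{Beating Bellman's Algorithm, One Block at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given $n$ nonnegative integers and a target $t$, Bellman's dynamic program lists the $\sigma$
subset sums that do not exceed $t$ in time $O(\sigma n)$. Bringmann, Fischer and Nakos
[SODA~'25] lowered this to $\Ot(\sigma\sqrt n)$. Their proof, its derandomization by Chan and
its simplification by Vaughn all use color coding, a recursion on the small items, and a sumset
inequality from additive combinatorics.

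We give a one-page proof that needs none of these. We sort the items, cut them into $\sqrt n$
blocks, and run Bellman's algorithm itself, computing one sumset per block to find out which of
its steps can be skipped. The analysis shows that each subset sum is tracked individually in at
most two blocks. The algorithm is Las Vegas or deterministic, depending on how sumsets are
computed, and a Monte Carlo version needs no tool beyond the Fast Fourier Transform. The same
argument recovers the bounds of Bringmann, Fischer and Nakos for vectors and for Unbounded
Subset Sum.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $X$ be a multiset of $n$ nonnegative integers, called \emph{items}, and let $t$ be a
\emph{target}. We consider the output-sensitive version of \emph{Subset Sum}: list the set
$\SSS(X,t)$ of all integers in $[0\ldots t]$ that are the sum of a submultiset of $X$. We write
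$\sigma=|\SSS(X,t)|$ for the output size, which may be far smaller than $t$.

\begin{algorithm}[t]
\caption{Bellman's algorithm}\label{alg:bellman}
\begin{algorithmic}[1]
\Procedure{Bellman}{$X,t$}
  \State $S\gets\{0\}$
  \For{each $x\in X$}
    \State $S\gets S\cup\big((S+x)\cap[0\ldots t]\big)$
  \EndFor
  \State \Return $S$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The textbook solution is Bellman's~\cite{Bellman57}, shown in Algorithm~\ref{alg:bellman}. It
adds every item to every sum found so far, and takes time $O(\sigma n)$. Bringmann, Fischer and
Nakos~\cite{BFN25} were the first to save a polynomial factor in all parameter regimes, with a
randomized algorithm running in time $\Ot(\sigma\sqrt n)$. Their algorithm bears little
resemblance to Bellman's. Yet the waste in Bellman's algorithm is easy to see: of up to
$\sigma n$ additions, only $\sigma-1$ produce a new sum. This suggests the following question.
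\begin{quote}
\centering
\emph{Can we reach time $\Ot(\sigma\sqrt n)$ just by skipping useless additions\\
in Bellman's algorithm?}
\end{quote}

\subsection{State of the Art}
In terms of the target, Koiliaris and Xu~\cite{KX19} obtained time $\Ot(t\sqrt n)$ and
Bringmann~\cite{Bringmann17} obtained time $\Ot(n+t)$. In terms of the output size, Bringmann
and Nakos~\cite{BN20} obtained time $\Ot(\sigma^{4/3})$. For the bound $\Ot(\sigma\sqrt n)$ we
know of three proofs.

The original proof~\cite{BFN25} separates large items from small ones. Large items are handled
by color coding, together with an algorithm for \emph{prefix-restricted} sumsets
$(A+B)\cap[0\ldots t]$. Small items are split at random into logarithmically many subproblems,
whose targets can be reduced thanks to a concentration bound. Merging the recursive solutions
overshoots $t$, and the size of the result is controlled by the sub-multiplicativity theorem of
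Gyarmati, Matolcsi and Ruzsa~\cite{GMR10}. A second recursion estimates $\sigma$.

Chan~\cite{Chan26} made this algorithm deterministic, at the price of $\polylog(t)$ factors, by
constructing the splits with tools from discrepancy theory. Vaughn~\cite{Vaughn26} simplified
the randomized algorithm, using a balanced recursion with a shorter analysis and a time budget
to cope with the unknown $\sigma$. Both retain the two classes of items, color coding,
restricted sumsets, the recursion and the sub-multiplicativity theorem.

\subsection{Our Contribution}
We answer the question affirmatively. This gives a short proof of the main theorem
of~\cite{BFN25}, and at the same time of its derandomization~\cite{Chan26}.

\begin{theorem}\label{thm:main}
Let $X\subseteq[0\ldots t]$ be a multiset of $n$ items and let $\sigma=|\SSS(X,t)|$. The set
$\SSS(X,t)$ can be computed
\begin{enumerate}
\item[(i)] by a randomized algorithm that never errs and, with high probability, runs in time
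$\Ot(n+\sigma\sqrt n)$;
\item[(ii)] by a deterministic algorithm in time $O((n+\sigma\sqrt n)\cdot\polylog(t))$.
\end{enumerate}
\end{theorem}

As in~\cite{BFN25}, the bound in (i) hides no factors of $\log t$. The additive $n$ accounts for
reading the input. It vanishes under the standing assumption $n\le\sigma$ of~\cite{BFN25}, which
we do not need.

The algorithm consists of two nested loops. Its only parameter is the block size
$\lceil\sqrt n\rceil$, so it needs no estimate of $\sigma$. Apart from sorting and search trees,
its only subroutine computes an ordinary sumset $A+B$, a primitive that all three earlier proofs
use as well. To make clear that no difficulty is hidden there, we also show how to replace it by
a plain FFT.

Three earlier ideas go into the algorithm. Simulating Bellman's algorithm while charging the
work to the new sums is the approach of Axiotis et al.~\cite{ABJTW19,ABBJNTW21} to
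\emph{Modular} Subset Sum, where no sum ever leaves the range. Cutting a sorted set into blocks,
so that only pairs near the threshold $t$ need special treatment, is how Bringmann and
Nakos~\cite{BN20} compute prefix-restricted sumsets. And convolving once per block, then
scanning the block for each new output, is the usual way to find minimum witnesses of a
convolution; see, e.g.,~\cite{LP18}. Our observation is that a single partition into blocks
serves all three purposes. In particular, sums that use several items of one block can be
found by brute force, at a cost that the output pays for.

\subsection{Extensions}
Both extensions considered in~\cite{BFN25} follow from small changes to the algorithm.

\paragraph{Extension 1: Unbounded Subset Sum}
Let $\SSS^*(X,t)$ be the set of sums up to $t$ that are attainable when items may be reused. One
extra step per item gives the following.

\begin{theorem}[Unbounded Subset Sum]\label{thm:unbounded}
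For a multiset $X\subseteq[0\ldots t]$ of $n$ items, $\SSS^*(X,t)$ can be computed
deterministically in time $O((n+|\SSS^*(X,t)|\sqrt n)\cdot\polylog(t))$.
\end{theorem}

\paragraph{Extension 2: High-Dimensional Subset Sum}
If the items are vectors, $\SSS(X,t)$ denotes the set of subset sums in $[0\ldots t]^d$. Here
only the choice of blocks changes.

\begin{theorem}[High-Dimensional Subset Sum]\label{thm:high-dim}
Fix $d\ge1$. For a multiset $X\subseteq[0\ldots t]^d$ of $n$ items, both parts of
Theorem~\ref{thm:main} hold with $n^{d/(d+1)}$ in place of $\sqrt n$.
\end{theorem}

This matches~\cite{BFN25}. For $d\ge2$, Vaughn~\cite{Vaughn26} obtains the better randomized
bound $\Ot(n+\sigma\sqrt n)$, which we do not recover.

\subsection{Outline}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:overview} explains the idea, and
Section~\ref{sec:full} contains the complete proof of Theorem~\ref{thm:main}. The rest is not
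needed for that theorem: Section~\ref{sec:fft} gives the FFT-only version, and
Sections~\ref{sec:high-dim} and~\ref{sec:unbounded} prove the extensions.

\section{Preliminaries}\label{sec:prelims}
We write $[0\ldots t]=\{0,\dots,t\}$, $\log x=\max\{1,\log_2x\}$ and
$\Ot(T)=O(T\polylog(T))$, and we assume $n,t\ge1$. We work on a word RAM with words of
$\Theta(\log(n+t))$ bits. Sets are stored in balanced search trees, so that insertions and
membership tests take logarithmic time.

\paragraph{Sumsets}
Let $A+B=\{a+b:a\in A,\,b\in B\}$ and $A\pm x=\{a\pm x:a\in A\}$. Multiplicities are ignored
when forming a sumset. It has been known since the work of Cole and Hariharan~\cite{CH02} that
sumsets can be computed in near-linear output-sensitive time. We quote the following bounds.

\begin{lemma}[Sparse Convolution]\label{lem:sumset}
For nonempty sets $A,B\subseteq[0\ldots t]$, the sumset $A+B$ can be computed by a Las Vegas
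algorithm in expected time $O(|A+B|\log|A+B|)$~\cite{JX24}, and by a deterministic algorithm in
time $O(|A+B|\polylog(t))$~\cite{BFN22}.
\end{lemma}

\paragraph{Subset Sum}
Copies of the same value in $X$ count as different items. Every item lies in $\SSS(X,t)$, so $X$
has at most $\sigma$ distinct values and can be sorted in time $O(n\log\sigma)$.

\paragraph{Randomization}
Randomized algorithms may draw uniform integers from a given range. \emph{With high probability}
means with probability at least $1-n^{-c}$, where the constant $c$ can be chosen freely.

\section{Subset Sum}\label{sec:subset-sum}

\subsection{Overview}\label{sec:overview}
We process the items in sorted order, in blocks of about $\sqrt n$. Suppose that Bellman's
algorithm has reached an item $x$ in a block $B$. We must find all $s\in S$ for which $s+x$ is
new and at most $t$. Sums with $s+\min B>t$ can be ignored, and the others are of three kinds.

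\paragraph{Safe Sums}
Let $A$ be the set of sums that were known before the block and satisfy $s+\max B\le t$. Then
$A+B$ is a subset of the final output, so we can afford to compute it once per block. This tells
us the set $C$ of new sums that can be reached from $A$ in one step. Instead of adding $x$ to
every element of $A$, we subtract $x$ from every element of $C$. All of $C$ is found by the end
of the block, so no sum belongs to $C$ in two different blocks.

\paragraph{Borderline Sums}
These are the known sums that leave room for some items of $B$ but not for all. They lie in the
interval
\[
  I_B=\{s : s+\min B\le t \text{ and } s+\max B\not\le t\}=(t-\max B,\;t-\min B].
\]
We add $x$ to each of them. Since the items are sorted, a sum is borderline in at most one block.

\paragraph{Fresh Sums}
These are the sums found during the current block. We add $x$ to each of them too. Again, a sum
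is fresh in at most one block.

\subsection{The Full Algorithm}\label{sec:full}
Algorithm~\ref{alg:main} keeps the borderline and fresh sums together in a set $W$. We refer to
the elements of $W\cup(C-x)$ tested in Line~\ref{line:N} as \emph{candidates}.

\begin{algorithm}[ht]
\caption{Bellman's algorithm in blocks (see Theorem~\ref{thm:main})}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{BlockBellman}{$X,t$}
  \State Sort $X$ and cut it into at most $b=\lceil\sqrt n\rceil$ blocks of at most $b$
         consecutive items \label{line:blocks}
  \State $S\gets\{0\}$
  \For{each block $B$}
    \State $A\gets\{s\in S: s+\max B\le t\}$ \label{line:A}
    \State $C\gets(A+B)\setminus S$, using Lemma~\ref{lem:sumset} \label{line:C}
    \State $W\gets S\cap I_B$ \label{line:W}
    \For{each $x\in B$}
      \State $N\gets\{s+x : s\in W\cup(C-x),\ s\in S,\ s+x\le t,\ s+x\notin S\}$ \label{line:N}
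      \State Insert the elements of $N$ into $S$ and into $W$ \label{line:insert}
    \EndFor
  \EndFor
  \State \Return $S$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:correct}
Line~\ref{line:N} always computes $N=((S+x)\cap[0\ldots t])\setminus S$. Hence every item updates
$S$ exactly as in Bellman's algorithm, and the output is $\SSS(X,t)$.
\end{lemma}
\begin{proof}
The inclusion ``$\subseteq$'' is immediate. For the converse, let $s\in S$ satisfy $s+x\le t$
and $s+x\notin S$. We must show that $s$ is a candidate. Let $S_0\subseteq S$ be the value of
$S$ at the start of the current block $B$.
\begin{itemize}
\item If $s\in A$, then $s+x\in(A+B)\setminus S_0=C$, so $s\in C-x$.
\item If $s\in S_0\setminus A$, then $s+\max B\not\le t$, whereas $s+\min B\le s+x\le t$. So
$s\in I_B$, and $s$ entered $W$ in Line~\ref{line:W}.
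\item If $s\notin S_0$, then $s$ entered $W$ when it entered $S$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Cost of Algorithm~\ref{alg:main}]\label{lem:cost}
Every sumset $A+B$ in Line~\ref{line:C} has size at most $\sigma$, and at most $3b\sigma$
candidates are tested in total.
\end{lemma}
\begin{proof}
Fix a block $B$. Let $S_0$ be the value of $S$ at its start, and let $D_B$ be the set of sums
inserted into $S$ while it is processed. For $a\in A$ and $x\in B$ we have $a\in S_0$ and
$a+x\le t$, so by Lemma~\ref{lem:correct} the sum $a+x$ is in $S$ once $x$ has been processed.
Thus
\[
  A+B\subseteq S_0\cup D_B\subseteq\SSS(X,t).
\]
This proves the first claim, and also shows that $C\subseteq D_B$. By construction,
$W\subseteq D_B\cup(\SSS(X,t)\cap I_B)$ throughout the block. The total number of candidates is
therefore at most
\begin{equation}\label{eq:count}
  \sum_B|B|\cdot\big(2|D_B|+|\SSS(X,t)\cap I_B|\big).
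\end{equation}
The sets $D_B$ are pairwise disjoint subsets of $\SSS(X,t)$, as no sum is inserted twice. The
intervals $I_B$ are pairwise disjoint too: if $B$ precedes $B'$, then $t-\min B'\le t-\max B$.
Since $|B|\le b$, the sum~\eqref{eq:count} is at most $b\cdot(2\sigma+\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is correct by Lemma~\ref{lem:correct}. By Lemma~\ref{lem:cost}, it
computes at most $b$ sumsets of size at most $\sigma$. The remaining work, including sorting,
takes $O(1)$ search tree operations per item, $O(\sigma)$ per block and $O(1)$ per candidate,
that is, time $O((n+b\sigma)\log\sigma)$. As $\sigma\le t+1$, the deterministic algorithm of
Lemma~\ref{lem:sumset} gives~(ii).

With the Las Vegas algorithm, the expected total time is $O((n+\sigma\sqrt n)\log\sigma)$. By
Markov's inequality, a run takes more than twice its expected time with probability at most
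$\frac12$. To obtain~(i), interleave $\lceil c\log n\rceil$ independent runs and stop as soon as
one of them finishes.
\end{proof}

\subsection{Avoiding Sparse Convolution}\label{sec:fft}
Lemma~\ref{lem:sumset} is stronger than we need. Line~\ref{line:C} asks only for the \emph{new}
elements of $A+B$, and we can afford to spend time $|B|$ on each of them. For this, the ordinary
FFT and an almost-linear hash function, of the kind familiar from 3SUM algorithms~\cite{BDP08},
are enough.

\begin{lemma}[New Sums by FFT]\label{lem:fft}
Let $A,B,S\subseteq[0\ldots t]$ be nonempty sets with $A\subseteq S$ and
$A+B\subseteq[0\ldots t]$, and let $C=(A+B)\setminus S$. In time $\Ot(|S|+|B|+|B||C|)$ we can
compute a subset of $C$ that contains any fixed element of $C$ with probability at least
$\frac12$.
\end{lemma}
\begin{proof}
Let $m=10|S|$, draw $\alpha\in[0\ldots mt-1]$ uniformly, and define
$h(z)=\lfloor\alpha z/t\rfloor\bmod m$. Arithmetic on hash values is modulo $m$. For all
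integers $a,x$ we have
\begin{equation}\label{eq:linear}
  h(a)+h(x)\in h(a+x)+\{-1,0\}.
\end{equation}
Use the FFT to compute
\[
  R=\big(h(A)+h(B)\big)\setminus\big(h(S)+\{-1,0\}\big)
\]
in time $\Ot(m)$, and bucket the elements of $A$ by hash value. For each $r\in R$, each $x\in B$
and each $a$ in bucket $r-h(x)$, report $a+x$.

If $a\in A$ and $x\in B$ satisfy $h(a)+h(x)\in R$, then $a+x\notin S$ by~\eqref{eq:linear}, so
$a+x\in C$. Hence we report only elements of $C$, each at most once per $x\in B$. It also follows
that $R\subseteq h(C)+\{-1,0\}$, so $|R|\le2|C|$. This proves the time bound.

Now fix $z=a+x\in C$, where $a\in A$ and $x\in B$. If $z$ is not reported, then
$h(a)+h(x)\in h(s)+\{-1,0\}$ for some $s\in S$. By~\eqref{eq:linear} this implies
$h(z)-h(s)\in\{-1,0,1\}$, so $\alpha(z-s)$ is within distance $2t$ of a multiple of $mt$. We
bound the probability of this event for a fixed $s$. As $0<|z-s|\le t$, we have
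$g=\gcd(z-s,mt)\le t$. The residue $\alpha(z-s)\bmod mt$ is uniform among the $mt/g$ multiples of
$g$, of which at most $4t/g+1\le5t/g$ are within cyclic distance $2t$ of zero. The probability is
thus at most $5/m$. A union bound over $s\in S$ gives $5|S|/m=\frac12$.
\end{proof}

Implement Line~\ref{line:C} by taking the union of $\lceil\log(|S|\,n^{c+2})\rceil$ independent
runs of Lemma~\ref{lem:fft}. Since $|C|\le|S|\,n$, the union differs from $C$ with probability at
most $n^{-c-1}$. So with probability at least $1-n^{-c}$, the set $C$ is correct in every block.
In that case Lemmas~\ref{lem:correct} and~\ref{lem:cost} apply, and up to
$\polylog(n+\sigma)$ factors the total cost of Line~\ref{line:C} is
\[
  \sum_B\big(\sigma+|B|+b\,|D_B|\big)\le n+2b\sigma .
\]
We thus compute $\SSS(X,t)$ in time $\Ot(n+\sigma\sqrt n)$ with high probability. This is the
main theorem of~\cite{BFN25}, now proved from the FFT alone.

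\section{High-Dimensional Subset Sum}\label{sec:high-dim}
For vectors we read $\min$, $\max$ and $\le$ coordinatewise, and $s\le t$ means that every
coordinate of $s$ is at most $t$. The set $I_B$ is still defined by the conditions
$s+\min B\le t$ and $s+\max B\not\le t$. Lemma~\ref{lem:sumset} applies after writing vectors as
$d$-digit numbers in base $2t+1$.

\begin{proof}[Proof of Theorem~\ref{thm:high-dim}]
Let $k=\lceil n^{1/(d+1)}\rceil$ and $q=\lceil n/k\rceil$. For each coordinate $i$, sort $X$ by
that coordinate and cut it into at most $k$ groups of at most $q$ consecutive items, called
\emph{$i$-slabs}. Put two items in the same block if they share an $i$-slab for every $i$. This
yields at most $k^d$ blocks, each of size at most $q$. Run Algorithm~\ref{alg:main} with these
blocks in place of those from Line~\ref{line:blocks}.

The proof of Lemma~\ref{lem:correct} applies verbatim, and so does the proof of
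Lemma~\ref{lem:cost} up to and including~\eqref{eq:count}. The sets $D_B$ are still disjoint and
contribute at most $2q\sigma$ to~\eqref{eq:count}. For the other term, fix $s\in\SSS(X,t)$. If
$s\in I_B$, then for some coordinate $i$ we have
\[
  \min_{x\in B}x[i]\le t-s[i]<\max_{x\in B}x[i].
\]
These inequalities remain true when $B$ is replaced by the $i$-slab containing it, and for each
$i$ at most one $i$-slab satisfies them. So the blocks with $s\in I_B$ contain at most $dq$ items
altogether. Summing over $s$, we find that~\eqref{eq:count} is at most $(d+2)q\sigma$.

Both $k^d$ and $q$ are $O(n^{d/(d+1)})$. The time bounds now follow as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\section{Unbounded Subset Sum}\label{sec:unbounded}
Theorem~\ref{thm:unbounded} is the case $d=1$ of the following statement.

\begin{theorem}[High-Dimensional Unbounded Subset Sum]
Fix $d\ge1$. For a multiset $X\subseteq[0\ldots t]^d$ of $n$ items, $\SSS^*(X,t)$ can be computed
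deterministically in time $O((n+|\SSS^*(X,t)|\cdot n^{d/(d+1)})\cdot\polylog(t))$.
\end{theorem}
\begin{proof}
Use the algorithm of Section~\ref{sec:high-dim} with one more step after Line~\ref{line:insert}:
for each $z\in N$, walk along $z+x,z+2x,\dots$ and insert these vectors into $S$ and $W$,
stopping just before the first one that is already in $S$ or lies outside $[0\ldots t]^d$.

Everything inserted into $S$ is still inserted into $W$, so the formula for $N$ in
Lemma~\ref{lem:correct} remains valid. After $x$ has been processed, every $s\in S$ with
$s+x\le t$ satisfies $s+x\in S$. Indeed, if $s$ was present before $x$ was processed, this
follows from the formula for $N$, and otherwise a walk has examined $s+x$. Conversely, every
inserted vector is an earlier element of $S$ plus a multiple of $x$. Processing $x$ therefore
replaces $S$ by $(S+\{0,x,2x,\dots\})\cap[0\ldots t]^d$, and the output is $\SSS^*(X,t)$.

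The walks take $O(1)$ search tree operations per element inserted into $S$. The rest of the
running time analysis is unchanged, with $\SSS^*(X,t)$ in place of $\SSS(X,t)$.
\end{proof}

\end{document}
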